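\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lap}{\triangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Noncompact shrinking four solitons with almost nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There is a universal $\epsilon>0$ such that a complete noncompact four dimensional gradient shrinking soliton with sectional curvature at least $-\epsilon$ is $\R^4$ or a finite quotient of $S^2\times\R^2$ or $S^3\times\R$. No upper curvature bound and no lower volume or entropy bound is assumed. It is enough that the negative part of the second intermediate Ricci curvature be small in mean square on one ball. For solitons of bounded scalar curvature we obtain the same classification when the curvature operator is $3$-nonnegative outside a compact set, and when it is almost $3$-nonnegative in mean square.
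\end{abstract}

\section{Introduction}

Shrinking solitons model singularities of the Ricci flow. Naber \cite{Na} showed that in dimension four a noncompact one with bounded nonnegative curvature operator is flat or a quotient of a round cylinder. Munteanu and Wang \cite{MW1} removed the curvature bound and needed only nonnegative sectional curvature. Li and Ni \cite{LN} and Wu and Wu \cite{WW1} weakened this to nonnegative second intermediate Ricci curvature; see also \cite{SX}. In this paper we show that a definite amount of negative curvature can be allowed, and that this amount is the same for all solitons. We first fix our conventions.

\begin{definition}
A \emph{soliton} is a complete connected four manifold $(M,g)$ with a smooth function $f$ such that
\[
Rc+\nabla^2f=\tfrac12 g,\qquad R+|\nabla f|^2=f .
\]
We let $p$ be a minimum point of $f$, and $dm=e^{-f}dv/\int_Me^{-f}dv$. A soliton is \emph{standard} if it is isometric to $\R^4$ or to a finite quotient of $S^2\times\R^2$ or $S^3\times\R$.
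\end{definition}

Shrinking solitons of bounded curvature always have a gradient structure \cite{Na}, so after scaling this covers the solitons in Naber's theorem.

\begin{definition}
Let $K$ be the sectional curvature. Let $\mu_1\le\dots\le\mu_6$ be the eigenvalues of the curvature operator, which is the identity on the unit sphere. For $\Lambda\ge0$, minimizing over orthonormal frames at a point, we set
\[
\sigma=\min\{K(e_1,e_2)+K(e_1,e_3)\},\qquad
\beta_\Lambda=\min\{K(e_1,e_2)+\Lambda Rc(e_1,e_1)\},
\]
and $\mu=\mu_1+\mu_2+\mu_3$. We write $\theta_-=\max(-\theta,0)$.
\end{definition}

Thus $\sigma\geq0$ is nonnegativity of the second intermediate Ricci curvature, and $\mu\ge0$ is $3$-nonnegativity of the curvature operator. Our principal result reads:

\begin{mtheorem}
There is a universal $\epsilon>0$ such that every noncompact soliton with
\[
\int_{B(p,1/\epsilon)}(\sigma_-)^2\,dm\le\epsilon
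\]
is standard. In particular this holds if $K\ge-\sqrt\epsilon/2$ on $B(p,1/\epsilon)$.
\end{mtheorem}

\begin{remark}
The case $\sigma_-\equiv0$ is the four dimensional case of the results quoted above. The rigidity theorems for cylinders of Li--Wang \cite{LW}, Colding--Minicozzi \cite{CM}, Li--Zhang \cite{LZ} and Fang--Li \cite{FL} assume Gromov--Hausdorff closeness to one fixed model. Our hypothesis allows collapse, as the spaces $S^3/\Gamma\times\R$ show, so those theorems do not give a universal $\epsilon$. The noncollapsing theorem of Dong and Li \cite{DL} assumes a global curvature bound and finite $\pi_2$. A universal local gap around $\R^4$ was proved by Chan and Zhang \cite{CZh}.
\end{remark}

We also prove three companion results. The first two assume bounded scalar curvature, and in return they treat other curvature conditions lying between $Rm\ge0$ and $Rc\ge0$.

\begin{thm}\label{exact}
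Let $M$ be a noncompact soliton with bounded scalar curvature. Assume that $\mu\ge0$ outside a compact set, or that for some $\Lambda$ we have $\beta_\Lambda\ge0$ outside a compact set. Then $M$ is standard.
\end{thm}

\begin{remark}
Three is the largest $k$ for which a $k$-nonnegative curvature operator forces $Rc\ge0$ in dimension four. Compactness theorems under $Rc>0$ and pinching conditions appear in \cite{WW1}, and we regard the $\beta_\Lambda$ case as a variant of these. The case $\mu\ge0$ needs a different argument, on the level sets of $f$. For classifications under $Rc\ge0$ and other additional hypotheses see \cite{MW2,WW2}.
\end{remark}

\begin{thm}\label{gap2}
For every $\Lambda>0$ there is $\epsilon=\epsilon(\Lambda)>0$ with the following property. Let $\theta$ be $\mu$ or $\beta_\Lambda$. Then every noncompact soliton with $R\le\Lambda$ and $\int_{B(p,1/\epsilon)}(\theta_-)^2dm\le\epsilon$ is standard.
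\end{thm}

\begin{remark}
It is expected that $Rc\ge0$ alone makes a noncompact soliton standard \cite{WW2}. This is the endpoint $\Lambda=\infty$ of the conditions $\beta_\Lambda\ge0$, and we do not prove it. Our constants $\epsilon$ come from compactness and are not explicit. Some smallness is necessary, because of the soliton of Feldman, Ilmanen and Knopf \cite{FIK}.
\end{remark}

For the curvature operator, noncompactness can be dropped as well.

\begin{thm}\label{all}
There is a universal $\epsilon>0$ such that every soliton, compact or not, with $\int_{B(p,1/\epsilon)}((\mu_1)_-)^2dm\le\epsilon$ is standard or is a finite quotient of one of the symmetric spaces $S^4$, $\mathbb{CP}^2$, $S^2\times S^2$.
\end{thm}

The argument runs as follows. In Section 2 we show that the integral hypotheses give local curvature bounds, and we describe the possibly collapsed limits of sequences of solitons. In Section 3 we prove that if such a limit splits locally, then solitons in the sequence split exactly. Section 4 studies the level sets of $f$ and proves Theorem \ref{exact}. Section 5 proves Theorem \ref{gap2}, and Section 6 proves the Main Theorem and Theorem \ref{all}.

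\section{Controlled Sequences of Solitons}

We start with the known facts that we need. Put $\lap_f=\lap-\nabla_{\nabla f}$ and $Rm(h)_{ij}=R_{ikjl}h_{kl}$, with the sign for which $Rm(g)=Rc$. Every soliton satisfies
\begin{gather*}
\lap f=2-R,\qquad \lap_ff=2-f,\qquad \nabla R=2Rc(\nabla f),\\
\lap_fR=R-2|Rc|^2,\qquad \lap_fRc=Rc-2Rm(Rc).
\end{gather*}
By \cite{Ch} we have $R\ge0$, so $R\le f$ and $|\nabla f|^2\le f$. Moreover $R>0$ unless $M=\R^4$. By \cite{CZ,HM} the volume growth is at most Euclidean and
\begin{equation}\label{growth}
\tfrac14\big(d(p,x)-20\big)_+^2\le f(x)\le\tfrac14\big(d(p,x)+\sqrt8\big)^2 .
\end{equation}
Integrating $\lap_ff$ and $f\lap_ff$ gives
\begin{equation}\label{moments}
\int f\,dm=2,\qquad\int f^2dm\le6,\qquad m(\{f\le4\})\ge\tfrac12 .
\end{equation}
Solitons are real analytic \cite{Ko} and have finite fundamental group \cite{Wy}. Our hypotheses therefore pass to the universal cover. A complete three dimensional gradient shrinking soliton is $\R^3$ or a finite quotient of $S^2\times\R$ or $S^3$ \cite{CCZ}. Hence a soliton whose universal cover splits off a line is standard.

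We write $\lambda_1\le\dots\le\lambda_4$ for the eigenvalues of $Rc$. Fix a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For $T\ge4$ put $\eta_T=\eta(f/T)$, so that $|\nabla\eta_T|^2\le C/T$ and $|\lap_f\eta_T|\le C$. We also use the barrier of Chow, Lu and Yang \cite{CLY}:
\begin{equation}\label{barrier}
\psi=f^{-1}+4f^{-2},\qquad \lap_f\psi\ge f^{-1}+6f^{-2}-16f^{-3}\ge\psi\quad\text{on }\{f\ge8\}.
\end{equation}

\begin{lem}\label{vol}
If $f(x)\le T$ and $r\le1$, then $m(B(x,r))\ge c(T)r^4$ with $c(T)>0$.
\end{lem}

\begin{proof}
By \eqref{growth} there is $D=D(T)\geq1$ such that $B(x,D)\supset\{f\le4\}$, and $|\nabla f|\le a=a(T)$ on $B(x,D)$. Since $Rc+\nabla^2f\ge0$, weighted volume comparison \cite{WeW} gives $\frac12\le m(B(x,D))\le e^{aD}(D/r)^4m(B(x,r))$.
\end{proof}

\begin{prop}\label{reg}
Let $\theta$ be one of $\sigma,\beta_\Lambda,\mu,\mu_1$, and let $M_i$ be solitons with $\int_{B(p_i,i)}(\theta_-)^2dm_i\to0$. Then for every $T$ and $k$, $|\nabla^kRm|$ is bounded on $\{f_i\le T\}$ independently of $i$, and $\theta_-\to0$ and $(\lambda_1)_-\to0$ uniformly on these sets.
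\end{prop}

\begin{proof}
As a function of the curvature tensor, $\theta$ is Lipschitz and positively homogeneous of degree one. In each case $\theta\ge0$ implies $Rc\ge0$, and $\theta\ge0$ together with $R=0$ implies $Rm=0$. By homogeneity,
\begin{equation}\label{alg}
|Rm|\le C(R+\theta_-)\qquad\text{whenever }R\ge0 .
\end{equation}

Let $x_i$ maximize $(T+1-f_i)^2|Rm|$ on $\{f_i\le T+1\}$. Put $a=T+1-f_i(x_i)$ and $Q=|Rm|(x_i)$, and suppose $a^2Q\to\infty$ along a subsequence. Then $Q\to\infty$. On $U=\{f_i<f_i(x_i)+a/2\}$ we have $|Rm|\le4Q$. Since $|\nabla f_i|^2\le T+1$ there, $U$ contains $B(x_i,Q^{-1/2})$ for large $i$.

The flow of $-\nabla f_i$ preserves $U$. So the self-similar Ricci flow with $g(-1)=g_i$ has $|Rm|\le4Q$ on $U$ for all $t\le-1$. Shi's local estimate \cite{Sh} gives $|\nabla Rm|\le CQ^{3/2}$ on $B(x_i,\frac12Q^{-1/2})$, and hence $|Rm|\ge Q/2$ on $B(x_i,cQ^{-1/2})$. As $R\le T+1$, \eqref{alg} gives $\theta_-\ge cQ$ on this ball. By Lemma \ref{vol} the integral of $(\theta_-)^2dm_i$ over the ball is at least a positive constant independent of $i$. This is a contradiction.

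Thus $|Rm|$ is uniformly bounded on each $\{f_i\le T\}$, and by Shi's estimates so are its derivatives. Now $\theta_-$ is uniformly Lipschitz on these sets, and Lemma \ref{vol} turns its convergence in mean square into uniform convergence. The claim on $\lambda_1$ follows because $\theta\ge0$ implies $Rc\ge0$.
\end{proof}

\begin{definition}
A sequence of simply connected solitons $M_i$ is \emph{controlled} if the diameters are infinite or tend to infinity, and if for every $T$ each $|\nabla^kRm|$ is uniformly bounded and $(\lambda_1)_-\to0$ uniformly on $\{f_i\le T\}$.
\end{definition}

A controlled sequence may collapse. We describe its limit by lifting to tangent spaces, as in Fukaya \cite{Fu} and Lott \cite{Lo}. Only the following elementary facts are needed. We pass to subsequences freely.

By Lemma \ref{vol} and \eqref{moments}, $(M_i,p_i,m_i)$ converges in the pointed measured Gromov--Hausdorff sense to a proper noncompact length space $X$ with a probability measure $m$ of full support. By an \emph{invariant} we mean a locally Lipschitz scalar function of $f$, $\nabla f$, $Rm$ and finitely many derivatives of $Rm$ which does not depend on the frame. By Arzel\`a--Ascoli, the invariants that we use converge locally uniformly to continuous functions on $X$, for which we keep the same names. On $X$ the function $f$ is proper, $\int f^2dm\le6$, and $\lambda_1\ge0$.

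Let $x_i\to x\in X$, and pull back $(g_i,f_i)$ by $\exp_{x_i}$ to a small fixed ball $B\subset\R^4$. A subsequence converges smoothly to a solution of the soliton equations on $B$, and the maps $\exp_{x_i}$ converge to a continuous map $\pi:B\to X$ with $\pi(0)=x$. We call any such limit a \emph{chart at $x$}, and we shrink $B$ when convenient. Charts have two properties:
\begin{itemize}
\item The pullback of an invariant by $\pi$ is the same invariant computed on $B$.
\item The image under $\pi$ of a neighborhood of $0$ is a neighborhood of $x$, because $\exp_{x_i}$ maps balls about $0$ onto balls about $x_i$.
\end{itemize}
Consequently the strong maximum principle holds on $X$. If a continuous function $w\ge0$ on $X$ satisfies $\lap_fw\le w$ in all charts, or $\lap w\le0$ in all charts, then its zero set is open and closed.

\section{Non-Collapsing and Splitting}

\begin{definition}
A controlled sequence is \emph{split} if every chart has a parallel unit vector field near its origin.
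\end{definition}

This section is devoted to the following statement.

\begin{thm}\label{split}
A split controlled sequence contains a standard soliton.
\end{thm}

We first identify the charts. The method is the integral argument of Ni and Wallach \cite{NW}, based on Hamilton's pinching identity \cite{H1}.

\begin{lem}\label{models}
For a split controlled sequence, one of the following holds for all charts simultaneously. Here $y$ is a suitable Euclidean coordinate on the flat factor.
\begin{enumerate}
\item[(i)] The chart is flat and $f=|y|^2/4$.
\item[(ii)] The chart is a product of a positively curved surface and a flat surface, and $f-\log R=|y|^2/4+c_0$ with $c_0$ independent of the chart.
\item[(iii)] The chart is an open subset of $S^3\times\R$, with $R=3/2$ and $f=3/2+y^2/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\lap_fR\le R$, either $R\equiv0$ or $R>0$ on $X$. In the first case $Rc=0$, so the three dimensional factor is flat and (i) holds.

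Suppose $R>0$. Put $q=|Rc|^2/R^2$ and $\mathcal D=\lap_f+2\nabla_{\nabla\log R}$. In a chart let $a,b,c$ be the Ricci eigenvalues of the three dimensional factor. The equations for $R$ and $Rc$ give
\begin{equation}\label{pinch}
\begin{split}
\mathcal Dq&=2\Big|\nabla\frac{Rc}{R}\Big|^2+\frac4{R^3}\Big(|Rc|^4-R\langle Rm(Rc),Rc\rangle\Big)\\
&=2\Big|\nabla\frac{Rc}{R}\Big|^2+\frac2{R^3}\sum_{\rm cyclic}(a-b)^2(a+b-c)^2\ \ge0 .
\end{split}
\end{equation}
For fixed $T$ and large $i$, $R$ has a uniform positive lower bound on $\{f_i\le2T\}$, and $\mathcal D$ is symmetric with respect to $R^2dm_i$. We integrate by parts on $M_i$ and pass to the limit:
\[
\int_X\eta_T\,(\mathcal Dq)\,R^2dm=\int_Xq\,(\mathcal D\eta_T)\,R^2dm .
\]
On $X$ we have $|Rc|\le R$. Hence $q\le1$ and $|\langle\nabla\log R,\nabla f\rangle|\le2f$, so $|\mathcal D\eta_T|\le C$. The right side is thus at most $C\int_{\{f\ge T\}}f^2dm$, which tends to zero as $T\to\infty$. Since $m$ has full support, $\mathcal Dq\equiv0$.

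By \eqref{pinch}, $Rc/R$ is parallel, with eigenvalues $(0,0,\frac12,\frac12)$ or $(0,\frac13,\frac13,\frac13)$. As $q$ is continuous, the same alternative holds on all of $X$.

In the first alternative the chart is a product $\Sigma\times\R^2$. The equation $\nabla R=2Rc(\nabla f)$ shows that $w=f-\log R$ is constant along $\Sigma$, so $w=|y|^2/4+c_0$. The invariant $c_0=w-|\nabla w|^2$ is locally constant on $X$, hence constant. In the second alternative the three dimensional factor has constant curvature by Schur's lemma. Then $Rc(\nabla f)=0$, so $f$ is constant along that factor, and (iii) follows.
\end{proof}

The next lemma uses simple connectivity, and the integrality of the Euler characteristic, to produce an almost linear function.

\begin{lem}\label{linear}
In cases (i) and (ii), $(M_i,g_i,f_i,p_i)$ subconverges smoothly to $\R^4$ or to a quotient of $S^2\times\R^2$, respectively. In all three cases, for each $T\geq4$ and large $i$ there are smooth functions $z_i$ on $\{f_i\le T\}$ such that $z_i^2\le4f_i+1$ and, uniformly,
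\[
\lap_fz_i+\tfrac12z_i\to0,\qquad|\nabla z_i|\to1 .
\]
\end{lem}

\begin{proof}
Consider (iii) first. For large $i$ the eigenvalue $\lambda_1$ is simple on $\{f_i<T+1\}$, and its eigenspaces form a line bundle. For a unit eigenvector $e$ we have $\langle\nabla f_i,e\rangle^2=f_i-\frac32+o(1)$. So the projection of $\nabla f_i$ trivializes the bundle over $\{2<f_i<T+1\}$, and the bundle extends to $M_i$. It is trivial because $M_i$ is simply connected. Choose a smooth unit section $e$ and put $z_i=2\langle\nabla f_i,e\rangle$. In every chart $z_i$ subconverges smoothly to $\pm y$. Since any sequence of points of $\{f_i\le T\}$ yields a chart, the stated properties hold uniformly.

Now put $w=f$ in case (i), and $w=f-\log R-c_0$ in case (ii). In every chart $w=|y|^2/4$. Since $R\le f$, the function $w$ is proper on $X$, and its minimum is $0$. Choose $T_0$ such that $w\ge2$ on $\{f\ge T_0-1\}\subset X$. For large $i$,
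\[
\Omega_i=\{f_i\le T_0,\ w\le1\}\subset M_i
\]
is a nonempty compact domain with smooth boundary, on which $w=1$ and $|\nabla w|\to1$. The Chern--Gauss--Bonnet formula is
\begin{equation}\label{cgb}
4\pi^2\chi(\Omega_i)=\int_{\Omega_i}\mathrm{Pf}+\int_{\partial\Omega_i}\big(2k_1k_2k_3+k_1K_{23}+k_2K_{13}+k_3K_{12}\big).
\end{equation}
Here $k_j$ are the principal curvatures, $K_{jl}$ are the ambient sectional curvatures of the principal planes, and $\mathrm{Pf}$ is a multiple of the Pfaffian of $Rm$.

The Pfaffian vanishes on a product with a line, so $\mathrm{Pf}\to0$ uniformly on $\Omega_i$. The boundary integrand tends to $1/4$ in case (i) and to $R/4$ in case (ii), so it has a positive lower bound. Also $\lap w$ tends to $2$ or $1$, so by the divergence theorem $Vol(\Omega_i)$ and $Area(\partial\Omega_i)$ are uniformly comparable. Therefore
\[
0<\chi(\Omega_i)\le C\,Vol(\Omega_i)
\]
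for large $i$. As $\chi(\Omega_i)$ is an integer, $Vol(\Omega_i)\ge1/C$. Volume comparison and \cite{CGT} bound the injectivity radius at $p_i$ from below. So a subsequence converges smoothly to a soliton $M_\infty$. It splits locally, hence is standard, and it is orientable because the $M_i$ are.

In case (i), $M_\infty=\R^4$. In case (ii), $M_\infty=(S^2\times\R^2)/\Gamma$. The group $\Gamma$ preserves $f=1+|y|^2/4$ and so acts freely on $S^2\times\{0\}$. Hence it is trivial or is generated by an involution $(-I,B)$ with $B\in O(2)$. Orientability forces $B$ to be a reflection. In each case a unit linear function $z$ of $y$ descends to $M_\infty$. It satisfies $\lap_fz=-z/2$ and $z^2\le4f$, and we transplant it to $M_i$.
\end{proof}

Eigenvalues of $-\lap_f$ near $1/2$ were used by Colding and Minicozzi \cite{CM} to obtain almost splitting. We obtain exact splitting by testing the Bochner formula against $f-2$. This plays the role of the quadratic obstructions in \cite{CM,LZ,FL}, but it needs no comparison map to a model.

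\begin{lem}\label{eigen}
On any soliton, $-\lap_f$ has discrete spectrum in $L^2(m)$. Let $\phi$ be an eigenfunction with eigenvalue $\lambda=\frac12+\delta>0$ and $\int\phi^2dm=1$, and put $h=\nabla^2\phi$. Then $\int|h|^2dm=\delta\lambda$, and if $\delta>0$ then
\[
\left|\frac{\int f|h|^2dm}{\int|h|^2dm}-(1+2\delta)\right|\le2|1-2\delta|\sqrt{\delta/\lambda}.
\]
\end{lem}

\begin{proof}
All integrals are taken with respect to $m$. Put $F=f-2$, so $\lap_fF=-F$. For a Lipschitz function $w$ of compact support,
\[
\int Fw^2=2\int w\langle\nabla w,\nabla f\rangle\le\frac12\int fw^2+2\int|\nabla w|^2 .
\]
Using the cutoffs $\eta_T$, we get for all $w\in W^{1,2}(m)$
\begin{equation}\label{hardy}
\int fw^2\le4\int w^2+4\int|\nabla w|^2 .
\end{equation}
So $W^{1,2}(m)$ embeds compactly in $L^2(m)$, and the spectrum is discrete.

We have $\int|\nabla\phi|^2=\lambda$ and
\[
\tfrac12\lap_f|\nabla\phi|^2=|h|^2-\delta|\nabla\phi|^2,\qquad\tfrac12\lap_f\phi^2=|\nabla\phi|^2-\lambda\phi^2 .
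\]
Testing the first identity against $\eta_T$ and letting $T\to\infty$ gives $\int|h|^2=\delta\lambda$. By \eqref{hardy}, $f\phi^2$ and $f|\nabla\phi|^2$ are then integrable. Next test both identities against $F\eta_T$. Since $|\lap_f(F\eta_T)|\le C(1+f)$, monotone and dominated convergence give
\[
\int F|h|^2=\Big(\delta-\frac12\Big)\int F|\nabla\phi|^2,\qquad\int F|\nabla\phi|^2=\delta\int F\phi^2 .
\]
Finally $\langle\nabla\phi,\nabla f\rangle=\lap\phi+\lambda\phi$, so
\[
\int F\phi^2=2\int\phi\langle\nabla\phi,\nabla f\rangle=2\lambda+2\int\phi\lap\phi .
\]
Together these give
\[
\int F|h|^2=(2\delta-1)\Big(1+\lambda^{-1}\int\phi\lap\phi\Big)\int|h|^2 .
\]
Since $|\lap\phi|\le2|h|$, we have $|\int\phi\lap\phi|\le2\sqrt{\delta\lambda}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Take $z_i$ on $\{f_i\le2T\}$ from Lemma \ref{linear}, and put $w_i=\eta_Tz_i$. Norms are in $L^2(m_i)$. By \eqref{moments},
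\[
\|(\lap_f+\tfrac12)w_i\|^2\le CT\,m_i(\{f_i\ge T\})+o(1)\le C/T+o(1),
\]
and $\|\nabla w_i\|^2\ge\frac12-o(1)$. Since $\|\nabla w_i\|^2\le\frac12\|w_i\|^2+\|w_i\|\,\|(\lap_f+\frac12)w_i\|$, we get $\|w_i\|\ge\frac12$ once $T$ and then $i$ are large. As $T$ is arbitrary, there are eigenfunctions $\phi_i$ with eigenvalues $\frac12+\delta_i\to\frac12$.

If some $\delta_i=0$, then $\nabla\phi_i$ is parallel by Lemma \ref{eigen}. So $M_i$ splits off a line and is standard. Otherwise all $\delta_i>0$, and the tensors $h_i=\nabla^2\phi_i/\|\nabla^2\phi_i\|$ satisfy
\begin{equation}\label{mean}
\int|h_i|^2dm_i=1,\qquad\int f_i|h_i|^2dm_i\to1 .
\end{equation}
In case (iii) this is impossible, since $\min f_i\ge\frac32-o(1)$.

In cases (i) and (ii) the solitons converge smoothly. Commuting derivatives on a soliton gives $(\lap_f+2Rm)\nabla^2\phi=\nabla^2(\lap_f\phi+\phi)$, so
\[
(\lap_f+2Rm)h_i=(\tfrac12-\delta_i)h_i .
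\]
By elliptic estimates $h_i$ subconverges locally smoothly to a solution of $(\lap_f+2Rm)h=h/2$. By \eqref{mean}, $\int_{\{f_i\ge T\}}|h_i|^2dm_i\le2/T$ for large $i$. Hence
\[
\int|h|^2dm=1,\qquad\int f|h|^2dm\le1 .
\]
In case (ii) this is impossible, because $f=1+|y|^2/4>1$ almost everywhere. In case (i) the components of $h$ are $L^2(m)$ solutions of $\lap_fw=w/2$ on $\R^4$. They vanish because $-\lap_f\ge0$, which is again a contradiction.
\end{proof}

\section{Ends and Their Level Sets}

Here we prove Theorem \ref{exact}. Let $M\neq\R^4$ satisfy its hypotheses, so $R>0$. By \eqref{alg} and Shi's estimates, the curvature and all its derivatives are bounded.

Choose $t_0>\sup R+1$ such that the curvature condition holds on $\{f\ge t_0\}$, and let $E$ be a component of this set. On $E$ we have $|\nabla f|\ge1$ and $Rc\ge0$. The level sets $\Sigma_t=E\cap\{f=t\}$ are closed and connected, and the integral curves of $\nabla f$ identify them. Put
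\[
\nu=\frac{\nabla f}{|\nabla f|},\qquad\rho=Rc(\nu,\nu),\qquad P=\langle\nabla R,\nabla f\rangle=2|\nabla f|^2\rho\ge0 .
\]
It is enough to show that $R$ is constant far out on $E$. By analyticity $R$ is then constant on $M$, and a noncompact four dimensional soliton of constant scalar curvature is standard by the theorem of Cheng and Zhou \cite{ChZ}.

The first lemma is a case of the dichotomy of Munteanu and Wang \cite{MW2}. We include a proof because we need uniform convergence.

\begin{lem}\label{ends}
There is $r\in\{1,\frac32\}$ such that $R\le r$ on $E$ and $R\to r$ at infinity in $E$. If $r=\frac32$, every pointed limit at infinity in $E$ is $\R\times S^3/\Gamma$. If $r=1$, then $(\lambda_1,\dots,\lambda_4)\to(0,0,\frac12,\frac12)$.
\end{lem}

\begin{proof}
Let $g(t)$, $t<0$, be the self-similar Ricci flow with $g(-1)=g$. We use two results of Naber \cite{Na} on solitons of bounded curvature. First, if $x_j\to\infty$, then $(M,g(t),x_j)$ subconverges smoothly to a product $\R\times(N^3,h(t))$, and $(f-f(x_j))/|\nabla f|(x_j)$ converges to the coordinate on $\R$. Second, each divergent integral curve of $\nabla f$ contains a sequence for which $N$ is a normalized shrinking soliton.

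Along each integral curve in $E$ the function $R$ is positive and nondecreasing. By the second result its limit is $1$ or $\frac32$. If the limit is $\frac32$ on one curve, then $N$ is compact, and the connected level sets through the points $x_j$ converge to $\{0\}\times N$. So $R>1$ on some $\Sigma_t$, and the limit is $\frac32$ on every curve. Thus the limit $r$ does not depend on the curve, and the convergence is uniform by Dini's theorem.

Every limit flow therefore has $R\equiv r/|t|$. The evolution equation of $R$ gives $2|Rc|^2=r$ at $t=-1$. If $r=\frac32$ this says that $N$ is Einstein. If $r=1$, we use that a complete three dimensional ancient flow has $K\ge0$ \cite{Ch}. Its Ricci eigenvalues at $t=-1$ then lie in $[0,\frac12]$, their sum is $1$ and the sum of their squares is $\frac12$. So they are $0,\frac12,\frac12$.
\end{proof}

Integration of $\lap_fR$ over an end was used in \cite{MW2,WW2}. The version below tolerates an error of the size of $P$.

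\begin{lem}\label{flux}
Suppose that for all large $t$
\[
\int_{\Sigma_t}\frac{2|Rc|^2-R}{|\nabla f|}\le\frac12\int_{\Sigma_t}\frac{P}{|\nabla f|}.
\]
Then $R\equiv r$ far out on $E$.
\end{lem}

\begin{proof}
Let $I(t)=\int_{\Sigma_t}\langle\nabla R,\nu\rangle e^{-f}=e^{-t}\int_{\Sigma_t}P/|\nabla f|\ge0$. By the divergence theorem and the coarea formula,
\[
I'(t)=e^{-t}\int_{\Sigma_t}\frac{\lap_fR}{|\nabla f|}\ge-\frac12I(t)
\]
for large $t$. So $e^{t/2}I$ is eventually nondecreasing. On the other hand $\nabla R$ is bounded and $Area(\Sigma_t)\le\int_{\{f\le t\}}\lap f\le Ct^2$, so $I\le Ct^2e^{-t}$. Hence $I=0$ for large $t$. Then $P=0$, and $R$ equals its limit $r$.
\end{proof}

The main estimate of this section concerns round ends. Below, $o(1)$ denotes a quantity that tends to zero uniformly at infinity in $E$.

\begin{prop}\label{level}
If $r=\frac32$ and $\mu\ge0$ on $E$, then the hypothesis of Lemma \ref{flux} holds.
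\end{prop}

\begin{proof}
Put $u=\frac32-R\ge0$. Let $L$ be the second fundamental form of $\Sigma_t$, with trace $H$ and traceless part $L^\circ$. Let $\xi$ be the part of $Rc(\nu)$ tangent to $\Sigma_t$. The soliton equations give
\begin{equation}\label{shape}
|\nabla f|L=(\tfrac12g-Rc)|_{T\Sigma_t},\qquad|\nabla f|H=u+\rho,\qquad2|\nabla f|\xi=-\nabla^{\Sigma}u .
\end{equation}

\emph{Step 1.} By Lemma \ref{ends}, $\nabla Rc$ and $\nabla^2Rc$ tend to zero. Also $\rho$, $\nabla\nu$ and $\nabla^2\nu$ are $O(|\nabla f|^{-1})$. So $u$, $\rho$ and their Hessians tend to zero.

We apply Glaeser's inequality in the following form. If $w\ge0$ and $|\nabla^2w|\le\kappa$ on $B(x,1)$, and $2w(x)\le\kappa$, then $|\nabla w|^2\le2\kappa w$ at $x$. This follows from Taylor's formula along the geodesic of length $\sqrt{2w(x)/\kappa}$ in the direction $-\nabla w$. It gives
\[
|\nabla u|^2=o(1)u,\qquad|\nabla\rho|^2=o(1)\rho .
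\]
On $\Sigma_t$ we have $|\nabla f|^2=t-\frac32+u$, and the contracted Codazzi equation gives $|\dv L-\nabla^\Sigma H|=|\xi|$. With \eqref{shape} we obtain
\begin{equation}\label{div}
|\nabla f|^2|\xi|^2=o(1)u,\qquad|\nabla f|^2|\dv L|^2=o(1)(u+\rho).
\end{equation}
Expanding $|Rc|^2$ by means of \eqref{shape}, we find that far out
\begin{equation}\label{source}
\begin{split}
2|Rc|^2-R&=2|\nabla f|^2|L^\circ|^2-u-2\rho+\tfrac23(u+\rho)^2+2\rho^2+4|\xi|^2\\
&\le2|\nabla f|^2|L^\circ|^2-\tfrac12u .
\end{split}
\end{equation}

\emph{Step 2.} On $\Lambda^2=(\nu\wedge T\Sigma_t)\oplus\Lambda^2T\Sigma_t$ write the curvature operator as
\[
\begin{pmatrix}J&N^{T}\\N&Z\end{pmatrix},\qquad\tr J=\rho,\quad J\to0,\quad N\to0,\quad Z\to\tfrac14I .
\]
Since $\mu\geq0$, its trace over the graph of $G=-4N$ is nonnegative. That trace is
\[
\tr\big[(I+G^TG)^{-1}(J+N^TG+G^TN+G^TZG)\big]=\rho-(4+o(1))|N|^2 .
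\]
Therefore
\begin{equation}\label{magnetic}
|\nabla f|^2|N|^2\le(\tfrac18+o(1))P .
\end{equation}

\emph{Step 3.} By the Codazzi equation, $|N|^2=\sum_{i<j}\sum_k(\nabla^\Sigma_iL_{jk}-\nabla^\Sigma_jL_{ik})^2$. Integrating by parts and commuting derivatives gives the Simons type identity
\[
\int_{\Sigma_t}\big(|N|^2+|\dv L|^2\big)=\int_{\Sigma_t}\Big(|\nabla^\Sigma L|^2+\sum_{i<j}K^\Sigma_{ij}(k_i-k_j)^2\Big),
\]
where $k_i$ are the principal curvatures. The intrinsic curvatures $K^\Sigma_{ij}$ tend to $\frac14$, and $\sum_{i<j}(k_i-k_j)^2=3|L^\circ|^2$. So the right side is at least $(\frac34-o(1))\int_{\Sigma_t}|L^\circ|^2$.

Since $|\nabla f|^2=(1+o(1))t$ on $\Sigma_t$, powers of $|\nabla f|$ can be moved in and out of integrals of nonnegative functions at the cost of a factor $1+o(1)$. Using \eqref{div}, \eqref{magnetic} and $\rho=o(1)P$, we get
\[
\int_{\Sigma_t}\frac{2|\nabla f|^2|L^\circ|^2}{|\nabla f|}\le\Big(\frac13+o(1)\Big)\int_{\Sigma_t}\frac P{|\nabla f|}+o(1)\int_{\Sigma_t}\frac u{|\nabla f|}.
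\]
Together with \eqref{source} this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Suppose first that $\mu\ge0$ on $E$. If $r=\frac32$ we apply Proposition \ref{level} and Lemma \ref{flux}. Let $r=1$. Tracing the curvature operator over $e\wedge e^\perp$ and over $\Lambda^2e^\perp$ gives $0\le Rc\le\frac R2g$. So $2|Rc|^2\le R^2\le R$, and Lemma \ref{flux} applies.

Now suppose that $\beta_\Lambda\ge0$ on $E$, and work in an orthonormal eigenframe of $Rc$. For $j\ne i$ we have $K_{ij}\ge-\Lambda\lambda_i$, and these three numbers sum to $\lambda_i$. Hence $|K_{ij}|\le(1+2\Lambda)\lambda_i$.

Let $r=1$ and put $s=\lambda_1+\lambda_2$, so $s\to0$. Then $\lambda_4-\lambda_3=K_{14}+K_{24}-K_{13}-K_{23}=O(s)$. Thus far out
\[
R^2-2|Rc|^2\ge2s(R-s)-s^2-(\lambda_4-\lambda_3)^2\ge0,
\]
and Lemma \ref{flux} applies again.

Let $r=\frac32$. Far out $\lambda_1$ is simple, with a unit eigenvector $e_1$ close to $\nu$, and $\sum_{j\geq2}K_{1j}\lambda_j=(\frac12+o(1))\lambda_1\ge0$. Hence
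\begin{equation}\label{first}
\lap_f\lambda_1\le\lambda_1-2\sum_{j\ge2}(\lambda_j-\lambda_1)|\langle\nabla e_1,e_j\rangle|^2 .
\end{equation}
So far out either $\lambda_1>0$ or $\lambda_1\equiv0$. In the first case the maximum principle with the barrier \eqref{barrier} gives $\lambda_1\ge c/f$ for some $c>0$. Then $dR/df=2\rho\ge2c/f$ along integral curves, which contradicts $R\le\frac32$. In the second case $e_1$ is parallel by \eqref{first}. So $R$ is constant along the integral curves of $e_1$. These go to infinity in $E$, and therefore $R\equiv\frac32$ far out.
\end{proof}

\section{Solitons with a Scalar Curvature Bound}

\begin{proof}[Proof of Theorem \ref{gap2}]
If the theorem fails, there are simply connected, noncompact, nonstandard solitons $M_i$ with $R\le\Lambda$ and $\int_{B(p_i,i)}(\theta_-)^2dm_i\to0$. By Proposition \ref{reg} the sequence is controlled. By Theorem \ref{split} it suffices to find a split subsequence.

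Let $\Omega_i=\{f_i\le\Lambda+1\}$. We have $|\nabla f_i|\ge1$ on $\{f_i\geq\Lambda+1\}$, so $\Omega_i$ is a deformation retract of $M_i$, and the components of $\partial\Omega_i$ correspond to the ends. After passing to a subsequence there are two cases.

Suppose every $\partial\Omega_i$ is connected. Then $b_1(\Omega_i)=0$, and $b_3(\Omega_i)=0$ by Lefschetz duality. So $\chi(\Omega_i)\ge1$. The integrands in \eqref{cgb} are uniformly bounded, and $Area(\partial\Omega_i)\le\int_{\Omega_i}\lap f_i\le2Vol(\Omega_i)$. Hence $Vol(\Omega_i)\ge c>0$. As in Lemma \ref{linear}, a subsequence converges smoothly to a noncompact soliton with $R\le\Lambda$ and $\theta\ge0$. This limit is standard by Theorem \ref{exact}, so the subsequence is split.

Suppose instead that every $M_i$ has at least two ends. Then it contains a line $\gamma_i$ with $\gamma_i(0)\in\Omega_i$, and we run the Cheeger--Gromoll argument in the charts. Choose $D_i\to\infty$ so slowly that $Rc\ge-D_i^{-2}g$ on $B(\gamma_i(0),10D_i)$. Put $b_i^\pm=d(\cdot,\gamma_i(\pm D_i))-D_i$. By Laplacian comparison, $\lap b_i^\pm\le C/D_i$ weakly on $B(\gamma_i(0),D_i/2)$.

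The limits $b^\pm$ on $X$ are therefore superharmonic in every chart. Their sum is nonnegative and vanishes at $\lim\gamma_i(0)$, so it vanishes identically. Thus $b^+$ is harmonic, and hence smooth, in every chart. It is $1$-Lipschitz. Lifting the minimizing geodesics to $\gamma_i(D_i)$ shows that it decreases at unit rate along some geodesic from each point. So $|\nabla b^+|=1$. Since $Rc\ge0$ in the charts, the Bochner formula shows that $\nabla b^+$ is parallel.
\end{proof}

\section{Four Solitons with Almost Nonnegative Curvature}

The last ingredient is a form of the compactness theorem of Munteanu and Wang \cite{MW1}, as extended in \cite{LN,WW1}, that survives collapse. The lower bound $\lambda_1\ge c/f$ is obtained by their method. We replace their volume argument by a pointwise one.

\begin{prop}\label{ric2}
A controlled sequence with $\sigma\ge0$ on $X$ is split.
\end{prop}

\begin{proof}
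We first recall why $\sigma\ge0$ gives $Rm(Rc)\ge0$. Given a unit vector $e_1$, diagonalize its Jacobi operator by $e_2,e_3,e_4$ with $K_{12}\ge K_{13}\ge K_{14}$. Then $Rm(Rc)(e_1,e_1)=\sum_{j\geq2}K_{1j}R_{jj}$, which is nonnegative if $K_{14}\ge0$. If $K_{14}<0$, then $K_{12},K_{13}\ge|K_{14}|$, and the sum is at least
\[
|K_{14}|(R_{22}+R_{33}-R_{44})=|K_{14}|\big((K_{21}+K_{23})+(K_{31}+K_{32})-K_{14}\big)\ge0 .
\]

Hence $\lap_fRc\le Rc$ in all charts. Each sum $s=\lambda_1+\dots+\lambda_k$ then satisfies $\lap_fs\le s$ in the barrier sense. By the strong maximum principle, $Rc$ has constant rank on $X$.

Suppose the rank is less than four. For a local section $Y$ of $\ker Rc$ in a chart, differentiating $Rc(Y)=0$ twice gives
\[
2\sum_jRc(\nabla_jY,\nabla_jY)=(\lap_fRc)(Y,Y)\le0 .
\]
So $\ker Rc$ is parallel, as in \cite{H2}. The Jacobi operator of $Y$ is traceless, and $\sigma\ge0$ forces it to vanish. Thus $\ker Rc$ is tangent to a flat factor, and the sequence is split.

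It remains to exclude $\lambda_1>0$ on $X$. In that case choose $c>0$ with $\lambda_1>c\psi$ on the compact set $\{f=8\}$, where $\psi$ is as in \eqref{barrier}. If $\lambda_1-c\psi$ were negative somewhere on $\{f\ge8\}$, it would have a negative minimum at a point with $f>8$, because $\psi\to0$ at infinity. In a chart at that point this contradicts $\lap_f(\lambda_1-c\psi)\le\lambda_1-c\psi$. Therefore
\begin{equation}\label{lower}
\lambda_1\ge c/f\qquad\text{on }\{f\ge8\}\subset X .
\end{equation}

Fix $A\ge3$ with $c\log(A^2/8)>3$. By \eqref{growth} there is $C_A$ such that $f_i(x)\le2+A\,d(p_i,x)$ implies $d(p_i,x)\le C_A$. For large $i$ choose $q_i\in M_i$ at distance $C_A+6A$ from $p_i$, and let $x_i$ minimize
\[
f_i+A\,d(\cdot,q_i)
\]
on $M_i$. Comparing with the value at $p_i$, where $f_i\le2$, gives $f_i(x_i)\le2+A\,d(p_i,x_i)$. So $d(p_i,x_i)\le C_A$ and $d(x_i,q_i)\ge6A$.

A minimizing geodesic from $x_i$ to $q_i$ stays within a fixed distance of $p_i$, so $Rc\ge-o(1)g$ along it as $i\to\infty$. By Calabi's trick and Laplacian comparison, $d(\cdot,q_i)$ has a smooth upper support function $\tilde d$ at $x_i$ with $|\nabla\tilde d|=1$ and $\lap\tilde d(x_i)\le1/A$ for large $i$. Since $f_i+A\tilde d$ has a local minimum at $x_i$, we get $|\nabla f_i|=A$ and $\lap f_i\ge-1$ there. This gives
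\[
A^2\le f_i(x_i)\le2+AC_A,\qquad R(x_i)\le3 .
\]

By \eqref{lower}, for large $i$ we have $\lambda_1\ge c/(2f_i)$ on $\{8\le f_i\le2+AC_A\}$. Follow $-\nabla f_i$ from $x_i$. While $f_i\ge8$, the function $R$ decreases, so $|\nabla f_i|^2\ge5$. The curve therefore reaches $\{f_i=8\}$. Along it $dR/df_i\ge2\lambda_1\ge c/f_i$. Since $R\ge0$, we conclude that $3\ge c\log(A^2/8)$, contrary to the choice of $A$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If no $\epsilon$ works, then after passing to universal covers there are simply connected, noncompact, nonstandard solitons $M_i$ with $\int_{B(p_i,i)}(\sigma_-)^2dm_i\le1/i$. By Proposition \ref{reg} the sequence is controlled and $\sigma\ge0$ on $X$. It is split by Proposition \ref{ric2}. By Theorem \ref{split} some $M_i$ is standard, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Take simply connected counterexamples $M_i$ with $\epsilon=1/i$, and apply Proposition \ref{reg} with $\theta=\mu_1$. If the diameters are not uniformly bounded, then a subsequence is controlled and $\sigma\ge2\mu_1\ge0$ on $X$. The preceding proof then gives a contradiction.

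Otherwise the diameters and curvatures are uniformly bounded. Since $\chi(M_i)\ge2$, the Chern--Gauss--Bonnet formula bounds the volumes from below. A subsequence converges smoothly to a compact simply connected soliton with nonnegative curvature operator. Such a soliton is a symmetric space \cite{H2,MW1}, so it is $S^4$, $\mathbb{CP}^2$ or $S^2\times S^2$. Each of these is isolated among shrinking solitons up to scaling and diffeomorphism, by \cite{H2}, \cite{Kr} and \cite{SZ} respectively. So $M_i$ is isometric to the limit for large $i$, a contradiction.
\end{proof}

\end{document}
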